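\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\def\eoe{\unskip\ \hglue0mm\hfill$\between$\smallskip\goodbreak}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Finiteness of maximal tori in Hamiltonian groups]{A short proof of the
finiteness of maximal tori in the Hamiltonian groups of symplectic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pinsonnault's theorem that, up to conjugation by
symplectomorphisms, the Hamiltonian group of a closed symplectic $4$-manifold has
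finitely many maximal tori. It is based on the fact that, for all circle actions
which fix a surface, the critical values of the normalized moment map lie in a
single finite set. This fact follows from one localization identity and the
adjunction formula. No blow-downs, Gromov invariants or K\"ahler structures are
needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(M,\om)$ be a closed connected\,\footnote{If $M$ has several components, a
maximal torus is a product of maximal tori, one for each component. So
Theorem~\ref{Finiteness} for $M$ follows from the connected case.} symplectic
$4$-manifold. Its group $\Ham(M,\om)$ of Hamiltonian diffeomorphisms is normal in
the symplectomorphism group $\Symp(M,\om)$, which therefore permutes the maximal
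compact tori of $\Ham(M,\om)$. Unlike the maximal tori of a compact Lie group,
these tori may fall into several conjugacy classes, as happens on
$S^{2}\times S^{2}$ when the two factors have different areas. They may even have
different dimensions. Nevertheless,

\begin{thm}[Pinsonnault~\cite{Pi}]\label{Finiteness}
For every closed symplectic $4$-manifold $(M,\om)$, the maximal tori of
$\Ham(M,\om)$ form finitely many orbits under conjugation by $\Symp(M,\om)$.
\end{thm}

The original proof is an induction on equivariant blow-downs. It depends on the
existence, for every tame $J$, of embedded $J$-holomorphic spheres in the
exceptional classes of least area, which is obtained from Taubes--Seiberg--Witten
theory and Mori theory. For $2$-tori, Karshon, Kessler and
Pinsonnault~\cite{KKP} gave a proof without holomorphic curves, and Borisov and
McDuff~\cite{MD} proved the finiteness of toric actions in all dimensions by means
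of the Hodge index theorem. The work closest to this note is that of Holm and
Kessler~\cite{HK}, who adapted the Borisov--McDuff argument to maximal circles and
so obtained a soft proof of the whole theorem. Their proof uses a presentation of
the equivariant cohomology by generators and relations, the existence of an
invariant K\"ahler structure, formulas for $c_{1}$ and $c_{1}^{2}-2c_{2}$ in
terms of the generators, and a division into cases.

The proof given here needs none of these. We keep from the earlier proofs the
uniqueness theorems of Delzant and Karshon, and Karshon's theorem that a circle
action with isolated fixed points is not maximal. In Section~3, these reduce
Theorem~\ref{Finiteness}, for circles and for $2$-tori alike, to the following
lemma:

\begin{lemma}\label{MainLemma}
There is a finite set $V\subset\R$, depending only on $(M,\om)$, with the
following property. If $H$ is the moment map of an effective circle action on
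$M$, and if $H$ attains its minimum value $0$ along a surface, then $V$ contains
the critical values of $H$, the areas of the fixed surfaces, and the areas of the
$\Z_{k}$-spheres.
\end{lemma}

The idea is to bound areas from \emph{below}. On a manifold with $b_{2}^{+}=1$,
the areas of connected symplectic surfaces form a closed discrete set of positive
numbers. In particular, they are at least some $\varepsilon>0$. On the other
hand, the oscillation of $H$ times the area of a fixed surface is at most
$[\om]^{2}=\int_{M}\om\wedge\om$. Hence $H\leq[\om]^{2}/\varepsilon$. Since every
critical value is a sum of areas of symplectic spheres, only finitely many values
can occur.

Taken separately, the ingredients are familiar. The use of the signature of the
intersection form to confine classes to a finite set is classical for algebraic
surfaces, and was applied to the present problem in \cite{KKP}, \cite[\S2]{Pi},
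\cite{MD} and~\cite{HK}. Our localization identity is an integrated form of the
formula for the Duistermaat--Heckman density given in~\cite[\S2.3]{Ka}, and the
bound on the oscillation can also be read from the concavity of that density.
Gradient spheres and their smoothness were studied by Audin~\cite{Au}, Ahara and
Hattori~\cite{AH}, and Karshon~\cite[\S3]{Ka}. The simplification lies in the way
these are combined. We prove each of the three in the form in which it is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symplectic surfaces and circle actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the proof of Lemma~\ref{MainLemma}. After fixing notation,
we compute the intersection form from the fixed points. We then show that the
areas of symplectic surfaces are discrete, and that the fixed points are linked
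by symplectic spheres. All actions are assumed effective.

\subsection{Hamiltonian circle actions}\label{Background}

Let $S^{1}=\R/\Z$ act on $M$ with generating vector field $X$ and moment map $H$,
so that $dH=-\iota_{X}\om$. We use the following standard facts,
see~\cite[\S2.1 and Appendix~A]{Ka} for (1)--(3) and~\cite{Ki} for (4).

\begin{enumerate}
\item Around a fixed point $p$, there are Darboux coordinates $(z_{1},z_{2})$ in
which the action is linear and
$H=H(p)+\pi(w_{1}|z_{1}|^{2}+w_{2}|z_{2}|^{2})$. The \emph{weights}
$w_{1},w_{2}$ are coprime integers. In particular, $H$ is a Morse--Bott function
whose critical points are the fixed points.

\item The sets $F_{-}$ and $F_{+}$ on which $H$ is minimal and maximal are
connected. Each is a point or a symplectic surface. The other fixed points are
isolated and are called \emph{interior}. We write $m_{p}$ and $-n_{p}$, with
$m_{p},n_{p}\geq1$, for the weights at an interior fixed point $p$.

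\item For $k\geq2$, each component of the closure of the set of points with
stabilizer $\Z_{k}$ is an embedded symplectic sphere, called a
\emph{$\Z_{k}$-sphere}. It contains two fixed points, both isolated, and a fixed
point lies on at most two such spheres.

\item The sum of the Betti numbers of the fixed point set equals that of $M$.
\end{enumerate}

If the circle rotates an invariant symplectic sphere $S$ with speed $k\geq1$,
then $H|_{S}$ has its maximum at a \emph{north pole} $p$ and its minimum at a
\emph{south pole} $q$. Integrating $\om$ along the orbits gives
\begin{equation}\label{Height}
H(p)-H(q)=k\,\om(S).
\end{equation}

\subsection{The intersection form}

Given a closed $2$-form $\alpha$, we write $\alpha(F_{\pm})$ for its integral over
$F_{\pm}$, with the convention that this is zero if $F_{\pm}$ is a point.

\begin{lemma}\label{Identity}
Let $\alpha$ be a closed invariant $2$-form. Then $\iota_{X}\alpha=-df$ for some
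function $f$. If $f_{\pm}$ denotes the constant value of $f$ on $F_{\pm}$, then
\begin{equation}\label{Square}
\int_{M}\alpha\wedge\alpha=(f_{+}-f_{-})\bigl(\alpha(F_{-})+\alpha(F_{+})\bigr)
+\sum_{p}\frac{(f_{+}-f(p))(f(p)-f_{-})}{m_{p}n_{p}},
\end{equation}
where $p$ runs over the interior fixed points.
\end{lemma}

\begin{proof}
The $1$-form $\iota_{X}\alpha$ is closed and vanishes at the fixed points. Apart
from $F_{-}$, the critical components of $H$ have index at least $2$, so every
loop in $M$ can be deformed into $F_{-}$. Hence $\iota_{X}\alpha$ is exact, and
$f$ is invariant and constant on each fixed component.

The forms $\beta_{\pm}=\alpha-(f-f_{\pm})u$ are closed for the equivariant
differential $d-u\,\iota_{X}$. The localization theorem~\cite{AB,BV} gives
\[
\int_{M}\alpha\wedge\alpha=\int_{M}\beta_{-}\beta_{+}
=\sum_{F}\int_{F}\frac{\beta_{-}\beta_{+}}{e(F)},
\]
where $F$ runs over the fixed components and $e(F)$ is the equivariant Euler
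class of the normal bundle $N_{F}$. At an interior point,
$e(p)=-m_{p}n_{p}u^{2}$ and
$\beta_{-}\beta_{+}=(f(p)-f_{-})(f(p)-f_{+})u^{2}$, which gives the term indexed
by $p$ in~\eqref{Square}. On $F_{\pm}$, the product $\beta_{-}\beta_{+}$
restricts to $\mp(f_{+}-f_{-})u\,\alpha$. This vanishes if $F_{\pm}$ is a point.
If $F_{\pm}$ is a surface, then $e(F_{\pm})=\mp u+c_{1}(N_{F_{\pm}})$, and the
contribution is $(f_{+}-f_{-})\,\alpha(F_{\pm})$.
\end{proof}

\begin{cor}\label{TwoConsequences}
If $(M,\om)$ carries a circle action with moment map $H$, then
\begin{enumerate}
\item $b_{2}^{+}(M)=1$, and
\item $(\max H-\min H)\bigl(\om(F_{-})+\om(F_{+})\bigr)\leq[\om]^{2}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By averaging, every class in $H^{2}(M;\R)$ has an invariant representative.
The number $f_{+}-f_{-}$ depends linearly on $\alpha$, so every $2$-plane in
$H^{2}(M;\R)$ contains a nonzero class $[\alpha]$ with $f_{+}=f_{-}$. For this
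class, \eqref{Square} gives $[\alpha]^{2}\leq0$. Thus $b_{2}^{+}\leq1$, and
equality holds because $[\om]^{2}>0$.

(2) For $\alpha=\om$ and $f=H$, every term of the sum over $p$
in~\eqref{Square} is positive.
\end{proof}

\subsection{Areas of symplectic surfaces}

Let $H_{2}$ be the lattice $H_{2}(M;\Z)/\mathrm{torsion}$, and set
\[
\Cc=\{A\in H_{2}~:~\om(A)>0\text{~~and~~}A\cdot A\geq c_{1}(A)-2\}.
\]
A closed connected embedded symplectic surface $S$ of genus $g$ satisfies the
adjunction formula $S\cdot S=c_{1}(S)-2+2g$. Its class therefore belongs
to~$\Cc$.

\begin{lemma}\label{Discreteness}
Suppose $b_{2}^{+}(M)=1$. Then, for every $a>0$, only finitely many classes
$A\in\Cc$ have $\om(A)\leq a$.
\end{lemma}

\begin{proof}
The intersection form is negative definite on the orthogonal complement of
$\PD[\om]$. Consequently, the quadratic form
\[
\|B\|^{2}=\frac{2\,\om(B)^{2}}{[\om]^{2}}-B\cdot B
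\]
is positive definite on $H_{2}(M;\R)$. Let $K=-\PD(c_{1})$. Given $A\in\Cc$ with
$\om(A)\leq a$, the class $B=2A+K$ satisfies $|\om(B)|\leq2a+|\om(K)|$ and
\[
B\cdot B=4\bigl(A\cdot A-c_{1}(A)\bigr)+K\cdot K\geq K\cdot K-8.
\]
So $\|B\|$ is bounded independently of $A$, and a bounded subset of a lattice is
finite.
\end{proof}

\subsection{Gradient spheres}

The closure of a gradient cylinder may be singular at an isolated extremum. This
can be avoided if the minimum is a surface and we always move downward.

\begin{lemma}\label{Spheres}
Suppose $F_{-}$ is a surface. Then every fixed point $p\notin F_{-}$ is the north
pole of an invariant embedded symplectic sphere.
\end{lemma}

\begin{proof}
Choose an invariant compatible almost complex structure $J$. If $F_{+}$ is a
point, take $J$ to be standard in the linear coordinates around it. For the
metric $\om(\cdot,J\cdot)$, we have $-\nabla H=JX$. The flow of this vector field
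commutes with the circle action, and together they define an action of
$G=\R\times S^{1}$. The $G$-orbit of a non-fixed point is a cylinder whose
tangent planes are spanned by $X$ and~$JX$.

Given a fixed point $q$, let $W^{u}(q)$ and $W^{s}(q)$ be the sets of points
which flow to $q$ as $t\to-\infty$ and as $t\to+\infty$. By the stable manifold
theorem for Morse--Bott functions (see~\cite[Appendix]{ABr}), every point of $M$
lies in some $W^{s}(q)$, and $W^{u}(q)$ and $W^{s}(q)$ are smooth injectively
immersed open discs. Their dimensions are the numbers of negative and of positive
eigenvalues of the Hessian of $H$ at $q$. Both discs are $G$-invariant. When one
of them has dimension $2$, the complement of $q$ in it is a single $G$-orbit,
since that complement is connected and the orbits are open in it.

If $p$ is interior or lies on a maximal surface, let $W$ be the $2$-disc
$W^{u}(p)$. If $p$ is an isolated maximum, the flow is linear near $p$, and we let
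$W$ be the $2$-disc obtained by flowing out a neighborhood of $p$ in the
$z_{1}$-axis. In both cases, $O=W\setminus\{p\}$ is one $G$-orbit. It lies in
$W^{s}(q)$ for some fixed point $q$ with $H(q)<H(p)$. Now $q$ is interior or lies
on the surface $F_{-}$, so $W^{s}(q)$ has dimension $2$ and equals $O\cup\{q\}$.
Hence $W\cup W^{s}(q)$ is a smooth invariant embedded sphere. Its tangent planes
are $J$-invariant along $O$, and also at the poles by continuity. It is therefore
symplectic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{MainLemma}]
We may assume that there is at least one action as in the statement. Then $\Cc$
is nonempty, and $b_{2}^{+}(M)=1$ by Corollary~\ref{TwoConsequences}\,(1). By
Lemma~\ref{Discreteness}, the areas of the classes in $\Cc$ have a minimum
$\varepsilon>0$. Let $\Lambda$ be the set of all finite sums of these areas,
repetitions and the empty sum being allowed, and define
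\[
V=\Lambda\cap\bigl[\,0,\,[\om]^{2}/\varepsilon\,\bigr].
\]
This set does not depend on any action. It is finite, because each of its
elements is a sum of at most $[\om]^{2}/\varepsilon^{2}$ terms, and these terms
are taken from a finite set by Lemma~\ref{Discreteness}.

Let $H$ be as in the statement. The areas of its fixed surfaces and of its
$\Z_{k}$-spheres belong to $\Lambda$. By Lemma~\ref{Spheres} and~\eqref{Height},
each positive critical value is a smaller critical value plus a positive integer
multiple of the area of a class in $\Cc$. By induction, the critical values
belong to $\Lambda$ as well.

In particular, both $\om(F_{-})$ and $\max H$ are at least $\varepsilon$.
Corollary~\ref{TwoConsequences}\,(2) then gives
\[
\max H\leq[\om]^{2}/\varepsilon
\qquad\text{and}\qquad
\om(F_{\pm})\leq[\om]^{2}/\varepsilon.
\]
Finally, \eqref{Height} shows that a $\Z_{k}$-sphere has area at most $\max H$.
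\end{proof}

\begin{remark}
The fixed surface cannot be dispensed with. Give a line in $\CP^{2}$ area $1$,
and let $m,n\geq1$ be coprime. The circle action with weights $(0,m,m+n)$ on the
homogeneous coordinates has isolated fixed points, and the oscillation $m+n$ of
its moment map is arbitrarily large. For $\alpha=\om$, the
identity~\eqref{Square} reduces to $1=mn/mn$.\eoe
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugacy classes of maximal tori}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now deduce Theorem~\ref{Finiteness}. A torus in $\Ham(M,\om)$ acts with a
moment map. Its orbits are isotropic and generically free, so its dimension is at
most~$2$. Two tori are conjugate in $\Symp(M,\om)$ as soon as they have
parametrizations for which the two actions are equivariantly symplectomorphic.
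Throughout, $V$ is the set given by Lemma~\ref{MainLemma}.

\subsection{Hamiltonian $T^{2}$-actions}

\begin{thm}[Delzant~\cite{De}]\label{Delzant}
The moment image of an effective Hamiltonian $T^{2}$-action on a closed connected
symplectic $4$-manifold is a convex polygon whose vertices are the images of the
fixed points. The primitive edge vectors at each vertex form a basis of $\Z^{2}$.
Two actions with the same polygon are equivariantly symplectomorphic.
\end{thm}

\begin{prop}\label{ToricCase}
The $2$-tori of $\Ham(M,\om)$ form finitely many conjugacy classes in
$\Symp(M,\om)$.
\end{prop}

\begin{proof}
Reparametrize the torus and translate its moment map $(H_{1},H_{2})$ so that the
polygon has a vertex at the origin, with the two adjacent edges along the
positive axes. Each $H_{i}$ generates an effective circle action and has minimum
$0$. The set $H_{i}^{-1}(0)$ maps onto an edge, so it is a surface and not a
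point. A fixed point of the torus is critical for both $H_{1}$ and $H_{2}$. By
Lemma~\ref{MainLemma}, all vertices of the polygon thus lie in the finite set
$V\times V$. This leaves finitely many polygons, and Theorem~\ref{Delzant}
applies.
\end{proof}

\subsection{Hamiltonian $S^{1}$-actions}

The \emph{graph} of a circle action with moment map $H$ has one vertex for each
fixed component, labelled by the value of $H$. The vertex of a fixed surface is
also labelled by its genus and its area. Each $\Z_{k}$-sphere gives an edge,
labelled $k$, between the vertices of its poles. Up to factors of $2\pi$, this is
the graph defined in~\cite[\S2.1]{Ka}.

\begin{thm}[Karshon {\cite[Theorems 4.1 and 5.1]{Ka}}]\label{Karshon}
Consider effective Hamiltonian circle actions on closed connected symplectic
$4$-manifolds.
\begin{enumerate}
\item Two actions with isomorphic labelled graphs are equivariantly
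symplectomorphic.
\item An action whose fixed points are isolated extends to an effective
Hamiltonian $T^{2}$-action.
\end{enumerate}
\end{thm}

\begin{prop}\label{CircleCase}
The circles of $\Ham(M,\om)$ which fix a surface pointwise form finitely many
conjugacy classes in $\Symp(M,\om)$.
\end{prop}

\begin{proof}
A fixed surface is $F_{-}$ or $F_{+}$. After reversing the circle if necessary
and adding a constant to $H$, we may assume that $F_{-}$ is a surface and that
$\min H=0$. By facts (3) and (4) of \S\ref{Background}, the number of vertices of
the graph, the number of its edges, and its genus labels are all bounded by the
sum of the Betti numbers of $M$. By Lemma~\ref{MainLemma}, the moment map labels
and the area labels lie in $V$. By~\eqref{Height}, each edge label has the form
$(v-v')/v''$ with $v,v',v''\in V$. This leaves finitely many graphs, and
Theorem~\ref{Karshon}\,(1) applies.
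\end{proof}

\subsection{Proof of Theorem~\ref{Finiteness}}

A nontrivial maximal torus is a $2$-torus or a circle. The $2$-tori are covered
by Proposition~\ref{ToricCase}. By Theorem~\ref{Karshon}\,(2), a maximal circle
fixes a surface, so the circles are covered by Proposition~\ref{CircleCase}.\qed

\begin{remark}
The set $V$ is determined by the lattice $H_{2}$, its intersection form, and the
classes $[\om]$ and $c_{1}$. Hence the proof gives finitely many maximal actions,
up to reparametrization and equivariant symplectomorphism, on all symplectic
$4$-manifolds together which share these data and have the same $b_{1}$. This
parallels the cohomological statement of Borisov and McDuff for toric
actions~\cite[Theorem~1.2]{MD}. When $[\om]$ is integral, all areas are positive
integers. Lemma~\ref{Discreteness} is then unnecessary, and one can take
$V=\{0,1,\ldots,[\om]^{2}\}$.\eoe
\end{remark}

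%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
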